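# Fixed curves of wild $p$-cyclic actions on K3-surfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a K3-surface over an algebraically closed field $k$ of characteristic $p>0$, and let $g$ be an automorphism of $X$ of order $p$. Dolgachev and Keum [DK1] proved that the fixed locus $F=X^g$ either has at most two points or is a connected curve. They gave necessary conditions on this curve for each value of its Kodaira dimension $\kappa(X,F)$. We determine exactly which curves occur, in every characteristic. The following results are the sharp forms of Theorems 2, 3 and 4 of [DK1].

**Theorem 1.** *Suppose that $F$ is a curve with $\kappa(X,F)=0$. Then either $p=2$ and $F$ is a nodal cycle of type $A_1$, $A_2$ or $D_4$, or $p=3$ and $F$ is of type $A_1$. All four cases occur.*

**Theorem 2.** *Suppose that $\kappa(X,F)=1$. Then $F$ is the support of a fibre of an elliptic fibration, never of a quasi-elliptic one. Its type is in the following table, and every entry occurs.*

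| $p$ | type of $F$ |
|---|---|
| $2$ | $I_{2n}\ (0\le n\le 9)$, $IV^*$ |
| $3$ | $II$, $I^*_{3n}\ (0\le n\le 4)$ |
| $5$ | $IV$, $III^*$ |
| $7$ | $III$, $II^*$ |
| $11$ | $II$ |

For the next theorem we consider a smooth rational curve $O$ with pairwise disjoint *arms*, each meeting $O$ once. An arm has a weight, and the allowed arms are:

| weight | arms |
|---|---|
| $1$ | $A_1$, $II$ |
| $2$ | $D_5$, $D_8$, $II$, $IV$ |
| $3$ or $4$ | $II$, $IV$, $IV^*$, $II^*$ |

A Kodaira fibre is attached to $O$ along a component of multiplicity one. The nodal cycles $D_5$, $D_8$ are attached at the end of the long leg.

**Theorem 3.** *Suppose that $\kappa(X,F)=2$ and $p$ is odd. Then $p=3$ or $5$. If $p=3$, then $F$ is one of the following.*

1. *A curve $O$ with arms of total weight $4$, at least one of which is a Kodaira fibre.*
2. *An irreducible rational curve of arithmetic genus $2$, $3$ or $4$.*
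3. *Two curves, each smooth rational or of type $II$, meeting at one point with multiplicity $3$.*
4. *Four smooth rational curves through one point, any two having intersection number $1$.*

*If $p=5$, then $F$ is an irreducible rational curve of arithmetic genus $2$, or two smooth rational curves meeting at one point with multiplicity $3$. All these cases occur.*

In the remaining case the answer is a criterion, and we do not tabulate the divisors that satisfy it.

**Theorem 4.** *Suppose that $\kappa(X,F)=2$ and $p=2$. Then $Y=X/(g)$ is a smooth rational surface, and $X$ is given by $z^2+az=b$ with $a\in H^0(Y,-K_Y)$, $b\in H^0(Y,-2K_Y)$. The curve $F$ is the preimage of $B=\{a=0\}$. A smooth rational surface $Y$ with a divisor $B\in|-K_Y|$ arises in this way if and only if:*

*(a) $B$ is big;*

*(b) the components of $B$ of self-intersection $<-1$ are disjoint smooth rational curves of self-intersection $-4$;*

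*(c) if $W$ is the sum of these curves and $M=2B-W$, the map given by $|M|$ is separable on each component $\Gamma$ of $B$ with $M\cdot\Gamma>0$.*

*Conditions (a) and (b) imply that $|M|$ has no base points on $B$. They imply (c) unless $M^2=4$.*

Let us compare this with earlier work. Oguiso [Og] treated irreducible $F$ with $F^2>0$ for odd $p$. Ito and Liedtke [IL] described the fixed loci of translations by $p$-torsion sections. For finite fixed loci, which we do not consider, see [DK1], [DK2] and [Ma].

For $p\ge5$ the lists above are essentially in [DK1], [DK2], [DK3] and [Ke]. However, the exclusion of nodal cycles goes back to Proposition 2.5 of [DK2] (numbered as in the arXiv version), which asserts that they occur only for $p=2$. That assertion is false in characteristic 3, as Example 3.5 shows. We therefore prove the case $p\ge5$ anew, which also repairs this step in the proof of the bound $p\le 11$ in [DK2]. The main new content is the classification for $p=2$ and $p=3$. For $p=3$ we also show that every pair $(X,g)$ with a fixed curve has one of two normal forms (Propositions 3.2 and 3.3).

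Two ideas come from characteristic zero. The use of the invariant $p$-elementary lattice follows the treatment of non-symplectic automorphisms of order 3 by Artebani and Sarti [AS] and Taki [Tk], and our two normal forms are wild analogues of models in [AS]. The divisor $M$ is the one used by Alexeev and Nikulin [AN] and Zhang [Zh] to relate involutions to log del Pezzo surfaces of index $\le2$.

In section 1 we apply the minimal model program to the quotient in order to bound the discriminant of the invariant lattice. Sections 2 and 3 treat $p\ge5$ and $p=3$. Sections 4 and 5 treat $p=2$.

## 1. Preliminaries on the quotient and the invariant lattice

Throughout, $F$ is assumed to contain a curve, and a *fixed* curve means a pointwise fixed one. Let $\pi:X\to Y=X/(g)$ be the quotient map. The surface $Y$ is normal and $\mathbb Q$-factorial. A nonzero regular 2-form on $X$ is $g$-invariant, so it equals $\pi^*\eta$ for a rational 2-form $\eta$ on $Y$. We begin with the structure of $\pi$ in codimension one (cf. [Ta] and [DK1], §1).

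**Lemma 1.1.** *Let $C$ be an irreducible fixed curve and $\Gamma=\pi(C)$. Then $\mathcal O_{X,C}=\mathcal O_{Y,\Gamma}[w]$, where*
$$w^p-a^{p-1}w=b,\qquad g(w)=w+a,\qquad a,b\in\mathcal O_{Y,\Gamma},$$
*and $\operatorname{ord}_\Gamma\eta=-(p-1)\operatorname{ord}_\Gamma a<0$. Moreover, one of the following holds:*

*(i) $\pi^*\Gamma=pC$ and $C\to\Gamma$ is birational;*

*(ii) $\pi^*\Gamma=C$ and $C\to\Gamma$ is purely inseparable of degree $p$.*

We call $C$ and $\Gamma$ *ramified* in case (i) and *fierce* in case (ii).

*Proof.* Write $k(X)=k(Y)(\theta)$ with $\theta^p-\theta=f$ and $g(\theta)=\theta+1$. Choose $\theta$ so that the pole order $j$ of $f$ along $\Gamma$ is minimal. Since $C$ is fixed, $j>0$. Let $\tau$ be a uniformizer at $\Gamma$.

If $j=pm$, minimality shows that the residue of the unit $b=\tau^{pm}f$ is not a $p$-th power. This is case (ii).

If $p\nmid j$, we are in case (i), and the different has exponent $(p-1)(j+1)$. Hence
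$$0=\operatorname{ord}_C\pi^*\eta=p\operatorname{ord}_\Gamma\eta+(p-1)(j+1).$$
So $j=pm-1$ for some $m$, and $b=\tau^{pm}f$ is a uniformizer.

In both cases put $a=\tau^m$ and $w=a\theta$. Then $\mathcal O_{Y,\Gamma}[w]$ is a discrete valuation ring with different $(a^{p-1})$. The assertions follow. ∎

Along all other curves $\pi$ is generically étale. Thus
$$K_Y=-(p-1)B,\tag{1.1}$$
where the *branch divisor* $B$ is an effective Weil divisor whose support is the image of the fixed curves. Lemma 1.1 and (1.1) remain true after contracting a $g$-invariant negative definite set of $(-2)$-curves on $X$.

By (1.1) a resolution of $Y$ has no pluricanonical forms, so it is birationally ruled. The base curve is dominated by $X$. Hence $Y$ is rational.

A *ruling* will mean a $g$-invariant genus one fibration $X\to\mathbb P^1$ that has a horizontal fixed curve. In this case $g$ acts trivially on the base, and a general fibre $f$ of $Y\to\mathbb P^1$ has $K_Y\cdot f<0$. By adjunction,
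$$(p-1)B\cdot f=2.\tag{1.2}$$
So rulings exist only for $p\le3$.

In the rest of this section $p$ is odd. Let $S=\operatorname{Pic}(X)^g$. This is an even hyperbolic lattice containing an ample class. Let $r$ be its rank.

**Lemma 1.2.** *(1) $S^\vee/S\cong(\mathbb Z/p)^d$ for some $d$. In particular, $r$ is even.*

*(2) $r=22-(p-1)m$ for some integer $m$.*

*(3) If $F$ lies in a fibre of a fibration, then $pm\le24$.*

*Proof.* (1) Let $\sigma:\tilde Y\to Y$ be a resolution. Write $x\in S^\vee$ as $\pi^*y$ for a $\mathbb Q$-divisor class $y$ on $Y$. For any divisor $c$ on $\tilde Y$ we have $\pi^*\sigma_*c\in S$. Hence $p\,\sigma^*y\cdot c=x\cdot\pi^*\sigma_*c$ is an integer. Since $\operatorname{Pic}(\tilde Y)$ is unimodular, $py$ is the class of a Weil divisor. Therefore $px\in S$. Finally, an even lattice of odd discriminant has even rank.

(2) Since $Y$ is rational, the $g$-invariant part of $H^2(X,\mathbb Q_l)$ has dimension $r$. The characteristic polynomial of $g$ on $H^2$ has integer coefficients (see [Ke], §2, for both facts). So it equals $(T-1)^r\Phi_p(T)^m$.

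(3) The Lefschetz number of $g$ is $2+r-m=24-pm$. Write the ideal of the fixed scheme as $\mathcal O_X(-D)\cdot J$, with $J$ of finite colength. The residual intersection formula ([Fu], §9.1), applied to the graph of $g$ and the diagonal, gives
$$24-pm=-K_X\cdot D-D^2+e(J),$$
where $e(J)\ge0$ is the multiplicity of $J$. Here $K_X=0$ and $D^2\le0$. ∎

**Lemma 1.3.** *Suppose $S\cong U\oplus R$. Then there is a $g$-invariant genus one fibration $|E|$ with a $g$-invariant section $O$ such that $\langle E,O\rangle^\perp\subset S$ is isometric to $R$.*

*Proof.* Let $e\in U$ be primitive, isotropic and effective, and let $h\in S$ be ample. Only finitely many effective roots of $\operatorname{Pic}(X)$ have negative intersection with $e$. So for $N\gg0$ the class $Ne+h$ lies in the interior of a Weyl chamber whose closure contains $e$. This chamber is $g$-invariant. Hence the element of the Weyl group that maps it to the ample cone commutes with $g$. After applying this element, we may assume that $e$ is the class of a fibre $E$.

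An effective divisor representing a root $o\in U$ with $o\cdot e=1$ has a single horizontal component, which is a section $O$. It is determined by the restriction of $o$ to the generic fibre, so it is invariant. Finally, $\langle E,O\rangle^\perp\cong e^\perp/e\cong R$. ∎

**Proposition 1.4.** *If there is no ruling, then $S$ contains a root lattice of rank $r-1$, and*
$$r-d\ \ge\ \frac{p-2}{p-1}\,(r-1).\tag{1.3}$$

*Proof.* We use the minimal model program for $\mathbb Q$-factorial surfaces ([Tn], Theorem 1.1). It gives a sequence $Y=Y_0\to\dots\to Y_s$ of contractions of irreducible $K$-negative curves $\Gamma_i\subset Y_i$. At the end, either $K_{Y_s}$ is nef, or $Y_s$ is fibred over a curve with $K$-negative fibres, or $Y_s$ has Picard number one.

Let $B_i$ be the image of $B$ in $Y_i$. By (1.1) we have $B_i\cdot\Gamma_i>0$, while $\Gamma_i^2<0$. So $\Gamma_i$ meets a component of $B_i$ other than itself. By induction $B_s\ne0$, and all curves contracted by $Y\to Y_s$ map to points of $B_s$. In particular $K_{Y_s}$ is not nef. A fibration with $K$-negative fibres would give a ruling. So $Y_s$ has Picard number one, and $s=r-1$.

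The curves on $X$ contracted by $X\to Y_s$ thus form an A-D-E configuration with $r-1$ orbits of components. A point of $B_s$ has a single preimage in the normalization of $Y_s$ in $k(X)$. Hence each connected component of the configuration is $g$-invariant. On its Dynkin diagram $g$ acts trivially, or else $p=3$ and $g$ is a triality of $D_4$, with invariant lattice $A_2$. This gives the root lattice of rank $r-1$.

The form on $S$ has rank $r-d$ modulo $p$. An irreducible root lattice has corank at most one modulo $p$, and corank zero if its rank is less than $p-1$. This proves (1.3). ∎

**Remark 1.5.** An automorphism of order $p$ of $\mathbb P^1$ has only one fixed point, in any characteristic $p>0$. So an invariant rational curve with two fixed points is fixed.

Suppose $g$ preserves a section $O$ and every component of an additive fibre. Then all components of this fibre are fixed, except possibly its *ends*. These are the components that miss $O$ and meet the rest of the fibre in a single point. For $y^2=x^3+a_4x+a_6$ over $k[[s]]$, the standard resolution gives the following coordinates on the ends.

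| type | orders of $a_4,a_6$ | coordinate on the ends |
|---|---|---|
| $III$ | $1,\ \ge2$ | $y/s$ |
| $IV$ | $\ge2,\ 2$ | $x/s$ |
| $IV^*$ | $\ge3,\ 4$ | $x/s^2$ |
| $III^*$ | $3,\ \ge6$ | $y/s^3$ (multiplicity 1), $y/(sx)$ (multiplicity 2) |
| $II^*$ | $\ge4,\ 5$ | $x/s^2$ (multiplicity 2), $y/(sx)$ (multiplicity 3) |

## 2. The case $p\ge5$

**Proposition 2.1.** *If $p\ge5$, then $F$ is one of the curves listed in Theorems 2 and 3. In particular, $p\le11$.*

*Proof.* By (1.2) there is no ruling, so (1.3) holds.

If $r\ge4$, then (1.3) gives $r-d\ge3$. An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least 3 has $U$ as a direct summand ([Ni], Corollary 1.13.5). So $S\cong U\oplus R$.

If $r=2$, then $d\le1$. So $S\cong U$, or $S$ has determinant $-p$. In the latter case $p\equiv1\pmod 4$, since $S$ is even, and $p-1$ divides $20$ by Lemma 1.2. Hence $p=5$.

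**Case 1:** $S\cong U\oplus R$. The fibration of Lemma 1.3 is elliptic. It is not a ruling, so $g$ acts on the base by $t\mapsto t+1$ for a suitable coordinate. Write the Weierstrass equation as
$$y^2=x^3+a_4(t)x+a_6(t),\qquad \deg a_4\le8,\quad\deg a_6\le12.$$
Since $X$ is not rational, $\deg a_4>4$ or $\deg a_6>6$.

The automorphism $g$ multiplies $x$ and $y$ by constants, which equal 1 because $g^p=1$. So $a_4$ and $a_6$ are polynomials in $u=t^p-t$. Hence $p\le11$, and the fibre at infinity is as follows.

- For $p=11$ we have $\deg a_6=11$, and the type is $II$.
- For $p=7$ the type is $III$ if $\deg a_4=7$. Otherwise $a_4$ is constant, $\deg a_6=7$, and the type is $II^*$.
- For $p=5$ the type is $IV$ if $\deg a_6=10$. Otherwise $\deg a_4=5$, $\deg a_6\le5$, and the type is $III^*$.

This fibre contains $F$, and $g$ preserves each of its components. The coordinates at infinity are $s=1/t$, $s^4x$ and $s^6y$, and $g$ multiplies each of them by a power of $1+s$. By Remark 1.5 the whole fibre is fixed.

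**Case 2:** $p=5$, $r=2$, $\det S=-5$. Since $S$ contains a root, it has Gram matrix $\left(\begin{smallmatrix}-2&1\\1&2\end{smallmatrix}\right)$. Take an effective class of square 2 in $S$. The unique nef class $H$ in its Weyl orbit is again invariant.

By [SD], either $|H|$ is free, or $H=2E+\Gamma$ with moving part $|2E|$ and $E^2=0$. The latter is impossible, because $S$ has no isotropic vectors. So $X$ is the minimal resolution of a double plane $z^2=f_6(x_0,x_1,x_2)$.

The complement of $H$ in $S$ is $\langle-10\rangle$, so no invariant curve is contracted. Connected Dynkin diagrams have no automorphisms of order 5, so no singular point of the double plane is fixed. Therefore $g$ fixes a curve in $\mathbb P^2$, and we may assume that it acts by $x_2\mapsto x_2+x_0$. As in [DK2], invariance gives
$$f_6=(x_2^5-x_0^4x_2)\,P_1(x_0,x_1)+P_6(x_0,x_1),$$
where $P_i$ is a form of degree $i$.

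Thus $F$ is the curve $x_0=0$, $z^2=\alpha x_1x_2^5+\beta x_1^6$. We have $(\alpha,\beta)\neq(0,0)$, since otherwise the sextic would be singular at a point of the line $x_0=0$. The cases $\alpha\ne0$ and $\alpha=0$ give the two curves of Theorem 3. ∎

**Examples 2.2.** With $u=t^p-t$, the following surfaces from [DK1] realize the five entries of Theorem 2:

- $y^2=x^3+u^2$ for $p=5$;
- $y^2=x^3+ux$ for $p=5,7$;
- $y^2=x^3+u$ for $p=7,11$.

In Case 2, the choices $(P_1,P_6)=(x_1,\ x_0x_1^5+x_0^6)$ and $(x_0,\ x_1^6)$ give smooth sextics with $\alpha\ne0$ and $\alpha=0$ respectively.

## 3. The case $p=3$

**Proposition 3.1.** *There exists a ruling.*

*Proof.* Suppose not, and put $n=(r-2)/2$. By (1.3) we have $d\le n+1$.

An even hyperbolic 3-elementary lattice satisfies $d\equiv n\pmod2$, and $d=0$ only if $4\mid n$. If $r>2$, it is determined by $r$ and $d$ ([RS], §1). So we can write $n-d=4i+2\varepsilon$ with $i\ge0$ and $\varepsilon\in\{0,1\}$, and then $\varepsilon\le d$. Comparing invariants, we get
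$$S\cong U\oplus R,\qquad R=E_8^{\,i}\oplus E_6^{\,\varepsilon}\oplus A_2^{\,d-\varepsilon}.$$

The fibration of Lemma 1.3 is not a ruling. So $g$ acts on the base by $t\mapsto t+1$, and $F$ lies in the fibre at infinity. By Lemma 1.2 we have $m\le8$, so $R$ has rank at least 4.

Each root of $R$ is supported on the non-identity components of an invariant fibre, hence of the fibre at infinity. So $R$ is the invariant part of the root lattice of that fibre. This invariant part is either the whole irreducible root lattice, or $A_2$ in the case of triality. Therefore $R=E_6$ or $E_8$, and the fibre at infinity has type $IV^*$ or $II^*$.

By Tate's algorithm there is then a Weierstrass equation
$$y^2=x^3+a_2x^2+a_4x+a_6,\qquad\deg a_2\le2,\quad\deg a_4\le5,\quad\deg a_6\le8.\tag{3.1}$$
This includes the quasi-elliptic case, where $a_2=a_4=0$. We have $g(t,x,y)=(t+1,\,x+\rho(t),\,y)$ for a polynomial $\rho$. Comparing constant terms gives
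$$\rho^3+a_2(t+1)\rho^2+a_4(t+1)\rho+a_6(t+1)=a_6(t),$$
so $\deg\rho\le2$. From $g^3=1$ we get $\rho(t)+\rho(t+1)+\rho(t+2)=0$, so $\deg\rho\le1$. Hence $\rho=\varphi(t+1)-\varphi(t)$ with $\deg\varphi\le2$.

Replacing $x$ by $x-\varphi$ keeps the bounds in (3.1) and makes $\rho=0$. Now $a_2,a_4,a_6$ are polynomials in $t^3-t$, so their degrees are at most $0,3,6$. Then $X$ is rational, a contradiction. ∎

**Proposition 3.2.** *Suppose that some ruling has a fixed section $O$. Then $(X,g)$ is given by*
$$y^2=x^3-a^2x+b,\qquad g(x,y)=(x+a,\,y),\tag{3.2}$$
*where $a\ne0$ and $b$ are binary forms of degrees $4$ and $12$. The fixed locus consists of $O$ and one arm of weight $\nu$ for each zero of $a$ of order $\nu$. Every collection of arms of total weight $4$ occurs.*

*Proof.* An automorphism of order 3 over the base of a Weierstrass model $y^2=x^3+\cdots$ has the form $x\mapsto x+a$. The invariant monic cubics are those in (3.2). On a fibre with $a\ne0$ the only fixed point lies on $O$.

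Let $s$ be a local parameter at a zero of $a$ of order $\nu$. A translation of $x$ by $h\in k[[s]]$ changes $b$ by $h^3-a^2h$. In this way we can arrange that either $b=0$, or $j=\operatorname{ord}b$ is less than $3\nu$ and prime to 3. Since the model is minimal, the possibilities are:

- $\nu=1$ and $b=0$, giving type $I_0^*$;
- $\nu\ge1$ and $j=1,2$, giving types $II$, $IV$;
- $\nu\ge2$ and $j=4,5$, giving types $IV^*$, $II^*$.

The identity component is always fixed. In type $I_0^*$, the automorphism permutes the other three simple components cyclically. So the central component is not fixed, and the arm is $A_1$.

In the other types $g$ preserves all components, and we apply Remark 1.5.

- In type $IV$, it adds $a/s$ to the coordinate on the ends. The arm is $A_1$ for $\nu=1$, and the whole fibre for $\nu\ge2$.
- In type $IV^*$, it adds $a/s^2$. The arm is $D_5$ for $\nu=2$, and the whole fibre for $\nu\ge3$.
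- In type $II^*$, the end of multiplicity 3 is fixed, because $x$ has order 5 along it and $a$ has order $3\nu\ge6$. On the other end $g$ adds $a/s^2$. The arm is $D_8$ for $\nu=2$, and the whole fibre for $\nu\ge3$.

For existence, take $a=\prod(t-t_i)^{\nu_i}$ and $b=\prod(t-t_i)^{j_i}$, with $\sum\nu_i=4$ and with the required $j_i<3\nu_i$. Then $\deg b\le12$, and (3.2) is a minimal Weierstrass model of a K3-surface. ∎

If some arm is a whole fibre, then $\kappa(X,F)=2$. Otherwise the arms are
$$4A_1,\quad 2A_1+D_5,\quad 2A_1+D_8,\quad 2D_5,\quad D_5+D_8,\quad 2D_8,$$
and $F$ has type $I_0^*$, $I_3^*$, $I_6^*$, $I_6^*$, $I_9^*$, $I_{12}^*$ respectively.

**Proposition 3.3.** *Suppose that no ruling has a fixed section. Then $X$ is the minimal resolution of a cover*
$$w^3-a^2w=b,\qquad g(w)=w+a,\tag{3.3}$$
*of a normal quadric $Q\subset\mathbb P^3$, where $a$ is a linear form and $b$ is a cubic form. The fixed locus is an irreducible rational curve of arithmetic genus at most $4$ with unibranch singularities, or is as in case 3 or 4 of Theorem 3.*

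*Proof.* **Step 1: the model.** Take a ruling. It has no multiple fibres. In each fibre choose a simple component, and choose a fixed one whenever possible. Contract all components outside its $g$-orbit. This gives a surface $X_0$ with rational double points.

The fibres of the normal surface $Y_0=X_0/(g)$ over $\mathbb P^1$ are irreducible, reduced and of arithmetic genus 0. So $Y_0$ is a Hirzebruch surface $\mathbb F_n$. Let $\sigma$ be a section with $\sigma^2=-n$. By (1.1), $n$ is even and the branch divisor is $B_0\sim\sigma+(1+n/2)f$.

The horizontal component of $B_0$ is a section. It is fierce, since a ramified one would give a fixed section on $X$. Any vertical component is fierce too, because the fibres of $X_0$ are reduced.

If $n\ge2$, then $\sigma\not\subset B_0$, since otherwise $X$ would contain an irreducible curve of self-intersection at most $-3n$. Hence $B_0\cdot\sigma\ge0$, so $n=0$ or $2$. Thus $|B_0|$ maps $Y_0$ onto a quadric $Q$. The divisor $B_0$ is either a smooth conic in the smooth locus of $Q$, or, for $n=0$, a pair of lines.

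The kernel $\mathcal F$ of $(g-1)^2$ on $\pi_*\mathcal O_{X_0}$ is reflexive, hence locally free of rank 2. The section $1$ vanishes nowhere, so $\mathcal F/\mathcal O_{Y_0}$ is invertible. By Lemma 1.1, the map $g-1$ identifies this quotient with $\mathcal O(-B_0)$. Since $H^1(Y_0,\mathcal O(B_0))=0$, the extension splits.

We obtain a section $w$ of $\pi^*\mathcal O(B_0)$ with $g(w)=w+a$, where $a$ is an equation of $B_0$. Its norm $b$ is a cubic form. The finite map from $X_0$ to the hypersurface (3.3) over $Y_0$ is an isomorphism in codimension one by Lemma 1.1. So the hypersurface is normal and equals $X_0$.

The fixed locus in $X_0$ is the preimage $C_0$ of $B_0$, and it is homeomorphic to $B_0$. If $B_0$ is a smooth conic, $C_0$ is irreducible of arithmetic genus 4. Otherwise $C_0$ consists of two curves of type $II$ meeting at one point with multiplicity 3.

**Step 2: the singular points.** The surface $X_0$ is singular exactly over the points $P\in B_0$ with $db(P)=0$. At such a point we translate $w$ so that $b(P)=0$. Let $q$ be the quadratic part of $b$. It is nonzero, since the singularity is a double point.

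If $\Gamma\subset B_0$ is a line, then $d(b|_\Gamma)$ is a nonzero section of $\Omega^1_\Gamma(3)$, which has degree one. So $\Gamma$ contains at most one such point $P$, and there $q|_\Gamma\ne0$. The following four cases are therefore exhaustive.

(a) *$B_0$ is smooth at $P$, and $q$ is nonzero on its tangent line.* Then $C_0$ has an ordinary cusp over $P$, which the first blow-up resolves.

If $q$ is nondegenerate, the singularity has type $A_2$. The exceptional curves are the two lines $q=0$ in the projectivized tangent space. Neither is the line $a=0$, so $w\mapsto w+a$ acts non-trivially on both.

If $q=y^2$, then $a,y$ are local coordinates on $Y_0$. The cubic part of (3.3) on $y=0$ is $w^3-a^2w-ca^3$, which has distinct roots. The singularity has type $D_4$, and $g$ permutes its three outer curves cyclically.

In both cases no exceptional curve is fixed.

(b) *$P$ is the node of $B_0$, and $q$ is nondegenerate.* Write $a=st$. The singularity has type $A_2$. Since $g$ acts trivially on its tangent space, both exceptional curves are fixed. At their common point, $s'=s/w$ and $t'=t/w$ are local coordinates on $X$. There $F$ has tangent cone $s't'q(s',t')=0$, which consists of four distinct lines. This is case 4 of Theorem 3.

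(c) *$B_0$ is a smooth conic, and $q$ is nondegenerate and vanishes on its tangent line.* Let $t$ be a parameter on the base, so that $a,t$ are local coordinates. The singularity has type $A_2$, and one exceptional curve is the line $a=0$. This curve is fixed, and $t$ has order one along it. So the fibre has a fixed simple component. By our choice in Step 1, $B_0$ then contains a fibre, a contradiction.

(d) *$q=y^2$, and either $P$ is the node of $B_0$, or $B_0$ is a smooth conic tangent to $y=0$.* The tangent line $y=0$ at $P$ is not contained in $Q$. The planes through it cut out a pencil on $Q$. Its generic member $\Lambda$ is a smooth conic that meets $B_0$ only at $P$, with multiplicity 2.

In local coordinates $(t,y)$, the curve $\Lambda$ is given by $y=\lambda t^2+O(t^3)$, with $\lambda$ transcendental over $k$. Adding a multiple of $t$ to $w$ removes the term $t^3$ from $b$. Then
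$$b|_\Lambda=(\lambda^2+c_1\lambda+c_2)\,t^4+O(t^5),\qquad c_1,c_2\in k.$$
So the cover $(w/a)^3-w/a=b/a^3$ of $\Lambda$ is branched only at $P$, where the right side has a pole of order 2.

By the Hurwitz formula, the normalization of this cover is a smooth curve of genus one. It has a rational point over $P$, which is fixed by $g$. We get a genus one fibration on a blow-up of $X$. Its fibres have degree zero on the canonical divisor, so the exceptional curves are vertical and the fibration descends to $X$. It is a ruling with a fixed section, a contradiction.

Thus either (b) occurs, or $F$ is obtained from $C_0$ by resolving some ordinary cusps. This proves the proposition. ∎

**Examples 3.4.** All the curves in Proposition 3.3 occur. Take $Q$ smooth. If (3.3) has only singular points of kinds (a) and (b), it is a complete intersection of type $(2,3)$ with rational double points, so its resolution is a K3-surface.

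Let $a=0$ be a smooth conic, and choose $b$ restricting to $s^5+s$ on it. This restriction has four simple critical points. Adding $ah$ to $b$, with $h$ a quadratic form, we can prescribe the normal derivative of $b$ at these four points. So any number of them can be made singular points of kind (a). This gives arithmetic genus $4,3,2,1,0$.

In affine coordinates $s,t$ on $\mathbb P^1\times\mathbb P^1$, take $a=st$ and $b=s+s^2+t+t^2+ah$. The same argument gives the three curves in case 3 of Theorem 3. The choice $a=st$, $b=s^2+t^2$ gives case 4.

**Example 3.5.** The smooth quartic
$$x_0x_2^3-x_0^3x_2+x_1x_3^3-x_1^3x_3=0$$
has the automorphism $(x_0,x_1,x_2,x_3)\mapsto(x_0,x_1,x_2+x_0,x_3+x_1)$ of order 3. Its fixed locus is the line $x_0=x_1=0$, a nodal cycle of type $A_1$.

To finish the proofs of Theorems 1–3 for $p=3$, we must show that $F$ is not a fibre of a quasi-elliptic fibration. Such fibres have type $II$, $IV$, $IV^*$ or $II^*$ ([CD], Corollary 5.2.4), so $F$ would have type $II$. The action on the base would be non-trivial, since the curve of cusps is not fixed. So the reducible fibres would form orbits of length 3. This contradicts the Euler number formula $\sum_v(e(X_v)-2)=20$.

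## 4. The case $p=2$, $\kappa(X,F)\le1$

The first two results hold for every value of $\kappa(X,F)$.

**Proposition 4.1.** *The surface $Y$ is smooth, and $B\in|-K_Y|$ is connected. Locally on $Y$, the surface $X$ is given by $z^2+az=b$ with $g(z)=z+a$, where $a$ is an equation of $B$. In particular, $F=\pi^{-1}(B)$.*

*Proof.* We first show that $Y$ is Gorenstein, using norms as in [Ar]. Let $A=k[[u,v]]$ be the complete local ring at a fixed point. If the linear part of $g$ is non-trivial, we may take $v=g(u)$, and $A^g=k[[u+v,uv]]$. Otherwise $A$ has rank 4 over the regular ring $k[[u\,g(u),\,v\,g(v)]]$. The normal ring $A^g$ is then free of rank 2 over that ring, so it is a hypersurface.

The map $g-1:\pi_*\mathcal O_X\to\mathcal O_Y$ has kernel $\mathcal O_Y$. By Lemma 1.1, its image is a subsheaf of some finite colength $c$ in $\mathcal O_Y(-B)\cong\omega_Y$. Hence $2=\chi(\mathcal O_X)=2\chi(\mathcal O_Y)-c$. Since $H^2(Y,\mathcal O_Y)=0$, we have $\chi(\mathcal O_Y)\le1$, and so $c=0$. We get an exact sequence
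$$0\to\mathcal O_Y\to\pi_*\mathcal O_X\to\mathcal O_Y(-B)\to0,\tag{4.1}$$
whose last term is invertible. So $\pi$ is flat, $Y$ is smooth, and the local equation follows. Since $Y$ is rational, $H^1(Y,K_Y)=0$, and so $B$ is connected. ∎

A surface $z^2+az=b$ is singular exactly over the points of $B$ at which
$$db+\sqrt b\,da=0.\tag{4.2}$$
Let $\Gamma$ be a component of $B$. On its normalization, the pull-backs of the forms $db$ glue to a section $\delta_\Gamma$ of $\Omega^1\otimes\mathcal O(2B)$. The curve $\Gamma$ is fierce if and only if $\delta_\Gamma\ne0$. At a point of $\Gamma$, condition (4.2) forces $\delta_\Gamma$ to vanish.

**Lemma 4.2.** *Let $B$ be an anticanonical divisor on a smooth rational surface, and suppose $B$ is not an integral curve.*

*(1) If $0<B'<B$, then $\chi(\mathcal O_{B'})=\frac12B'\cdot(B-B')\ge1$. In particular, every component $\Gamma$ of $B$ is smooth rational, and $(B-\Gamma)\cdot\Gamma=2$.*

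*(2) Assume condition (b) of Theorem 4. Then either $B=2\Gamma+W_1+W_2+W_3$, where $\Gamma$ is a $(-1)$-curve meeting each of the three components $W_i$ of $W$ once, or $W\cdot\Gamma\le2$ for all components $\Gamma\not\subset W$. In the latter case $M=2B-W$ is nef and $M\cdot W=0$.*

*Proof.* (1) The space $H^1(\mathcal O_{B'})$ is dual to $H^0(\mathcal O(B'-B))=0$.

(2) Suppose $W\cdot\Gamma\ge3$. Since $(B-\Gamma)\cdot\Gamma=2$, the curve $\Gamma$ is a multiple component of $B$. By (1), applied to $\Gamma+W_i$, it meets each component $W_i$ of $W$ at most once. So $B$ contains a divisor $B'=2\Gamma+W_1+W_2+W_3$ with $\chi(\mathcal O_{B'})=-\Gamma^2-1\le0$. By (1) we get $B'=B$ and $\Gamma^2=-1$.

In the other case $M$ is effective with the same support as $B$. It satisfies $M\cdot W_i=0$ and
$$M\cdot\Gamma=2\Gamma^2+4-W\cdot\Gamma\ge0\qquad(\Gamma\not\subset W).\tag{4.3}$$
So $M$ is nef. ∎

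We return to the quotient $Y$ and suppose that $B$ is not integral. A ramified curve $C$ is isomorphic to its image $\Gamma$, so $\Gamma^2=2C^2=-4$. A fierce curve has $\Gamma^2=C^2/2\ge-1$.

If two ramified curves meet, then $\Gamma\cdot\Gamma'=2\,C\cdot C'\ge2$. By Lemma 4.2(1) we get $B=\Gamma+\Gamma'$ and $C\cdot C'=1$, so $F$ has type $A_2$. In all other cases condition (b) holds, and $W$ is the sum of the ramified curves. The first alternative of Lemma 4.2(2) means that $F$ has type $D_4$.

**Proposition 4.3.** *If $\kappa(X,F)\le1$, then $F$ has type $A_1$, $A_2$, $D_4$, $I_{2n}$ with $0\le n\le9$, or $IV^*$.*

*Proof.* The curve $F$ is connected and negative semidefinite. So it is a nodal cycle or the support of a Kodaira fibre.

**Case 1:** $F$ is irreducible. If $F^2=-2$, it has type $A_1$. Suppose $F^2=0$. Then $\Gamma=\pi(F)$ satisfies $\Gamma^2=K_Y\cdot\Gamma=0$. So $\Gamma$ has arithmetic genus one, and $B=\Gamma$. If $\Gamma$ is smooth, $F$ has type $I_0$.

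Suppose $\Gamma$ has a singular point $P$. Then $\delta_\Gamma$ is a section of a bundle of degree $-2$, so it is zero. Also $db(P)\ne0$ by (4.2). At a node this is absurd, since $db(P)$ would vanish on two independent tangent vectors.

At a cusp, with complete local ring $k[[s^2,s^3]]$, write $b|_\Gamma=b_0+\alpha s^2+\beta s^3+\cdots$. Then $(\alpha,\beta)\neq(0,0)$ and $\beta=0$. So $z-\sqrt{b_0}$ has order one on the normalization of $F$. Hence $F$ is smooth rational, contrary to $F^2=0$.

**Case 2:** $F$ is reducible and not of type $A_2$ or $D_4$. The fierce components of $B$ are $(-1)$-curves. By Lemma 4.2, $M$ is nef with the same support as $B$. So $\kappa(X,F)=1$, and $M\cdot\Gamma=0$ for all components $\Gamma$. By (4.3), $W\cdot\Gamma=2$ for each fierce $\Gamma$.

Two fierce curves in $F$ have even intersection number. If they met, they would make up all of $F$, contrary to $W\ne0$. So the dual graph of $F$ is bipartite, and each fierce vertex has valence two, counted with multiplicity.

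In particular, a vertex of valence one is never adjacent to a vertex of valence at least three. Among Kodaira fibres this leaves $I_{2n}$, $III$ and $IV^*$.

In type $III$, the fierce curve $\Gamma$ is tangent to $W$. Since $\delta_W=0$, the section $\delta_\Gamma$ vanishes at the point of contact. Then the curve $\pi^*\Gamma$, given by $z^2=b|_\Gamma$, is singular there. This is a contradiction.

In type $I_{2n}$, Lemma 4.2(1) shows that $B$ is a reduced cycle. Contracting its $n$ fierce curves gives a rational surface with $K^2=0$. The images of the $n$ ramified curves are linearly independent in $K^\perp$, which has rank 9. So $n\le9$. ∎

Quasi-elliptic fibrations in characteristic 2 have no fibres of type $I_n$ or $IV^*$ ([CD], Corollary 5.2.4). So the following examples complete the proofs of Theorems 1 and 2.

**Examples 4.4.** Let $V$ be a rational elliptic surface with a section. Let $a,a'\in H^0(V,-K_V)$ define two distinct fibres, the first of type $I_n$ or $IV$. By (4.2), the cover $z^2+az=aa'$ is singular only over the singular points of the first fibre. It has a point of type $A_1$ over each node, and a point of type $D_4$ over the triple point. Its resolution is a K3-surface with a fibre of type $I_{2n}$ or $IV^*$. The strict transforms of the components are fixed. Each exceptional curve is invariant and has at least two fixed points, so it is fixed too.

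Type $IV$ occurs on $y^2+ty=x^3$. For type $I_n$, take
$$y^2+txy+y=x^3+a_2x^2+a_6,\qquad\deg a_i\le i.$$
The discriminant is $\Delta=t^6a_6+t^4a_2+t^3+1$, and its degree can be any number from 3 to 12. The fibre at infinity has type $I_{12-\deg\Delta}$.

**Examples 4.5.** For the nodal cycles we use double planes $z^2+az=b$, with $a$ a cubic and $b$ a sextic, written in affine coordinates.

| $F$ | $a$ | $b$ | singular points over $B\setminus\{0\}$ |
|---|---|---|---|
| $A_1$ | $y^2+x^3$ | $x+ay^3$ | $1+s^5+s^{13}=0$, where $(x,y)=(s^2,s^3)$ |
| $A_2$ | $y(y+x^2)$ | $y+a(x+x^3+y^3)$ | $1+x^3+x^5=0$ on $y=0$; $1+x^5+x^8=0$ on $y=x^2$ |
| $D_4$ | $xy(x+y)$ | $xy+a(1+x^3+x^2y+y^3)$ | $1+x+x^4=0$ on $y=0$; $1+y+y^4=0$ on $x=0$; $1+x+x^2+x^4=0$ on $x=y$ |

In each case $b$ is a square on every component of $B=\{a=0\}$. The last column is computed from (4.2), and there are no singular points at infinity. All the listed polynomials are separable. So at each listed point the equation can be written as $z^2+az=ae$, with local coordinates $a,e$. This is a point of type $A_1$ whose exceptional curve is not fixed.

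In the first two cases the surface is smooth over the origin. The fixed locus is one smooth rational curve, respectively two ramified curves that meet. In the third case there is a point of type $A_1$ over the origin, and $g$ acts trivially on its tangent space. Its exceptional curve is the central curve of $D_4$.

## 5. The case $p=2$, $\kappa(X,F)=2$

**Lemma 5.1.** *Let $(Y,B)$ satisfy conditions (a) and (b) of Theorem 4. Then:*

*(1) $M$ is nef and big, $M\cdot B=M^2/2$ is even, and $H^1(Y,K_Y+M)=0$;*

*(2) $|M|$ has no base points on $B$;*

*(3) if $M\cdot B\ge4$, then $|M|$ separates the tangent vectors of the scheme $B$ at every point that lies on no component $\Gamma$ with $M\cdot\Gamma=0$. In particular, condition (c) holds.*

*Proof.* (1) If $B$ is integral, then $B^2>0$ and $M=2B$. Otherwise Lemma 4.2 shows that $M$ is nef, since the divisor in its first alternative is not big. In both cases $M$ is big, because it has the same support as $B$. From $M\cdot W=0$ and $B\cdot W_i=-2$ we see that $M^2=2M\cdot B$ and that $M\cdot B$ is even.

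A nef and big effective divisor is numerically connected, so $h^0(\mathcal O_M)=1$. Hence $H^1(Y,-M)=0$, and duality gives the last assertion.

(2), (3) By (1), the map $H^0(Y,M)\to H^0(B,M)$ is surjective. Let $Z\subset B$ be a finite subscheme. By [CFHR], Theorem 1.1, the map $H^0(B,M)\to H^0(Z,M)$ is surjective provided that
$$M\cdot B'>\deg(Z\cap B')-2\chi(\mathcal O_{B'})\qquad\text{for all }0<B'\le B.$$
We apply this with $Z$ of length one in (2), and of length two in (3). For $B'=B$ the condition reads $M\cdot B>\deg Z$, which holds. For $B'<B$ the right side is negative by Lemma 4.2(1), unless $Z$ has length two and lies in $B'$. In that case the right side is at most zero, while $M\cdot B'>0$. ∎

*Proof of Theorem 4.* **Necessity.** Condition (a) holds because $\pi$ is finite. If $B$ is not integral, (b) was proved before Proposition 4.3. If $B$ is integral, then $B^2>0$ and (b) is empty.

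The class of the extension (4.1) lies in $H^1(Y,B)$. Since $H^1(Y,B-W)=H^1(Y,K_Y+M)=0$, this group injects into $H^1(W,\mathcal O_W(B))$. The map $\pi$ has a section over $W$, so the restriction of (4.1) to $W$ splits. Therefore (4.1) splits, and the equation $z^2+az=b$ is global. Since $B\cdot W_i<0$, we have $b=w\mu$, where $w$ is an equation of $W$ and $\mu\in H^0(Y,M)$.

Suppose (c) fails for a component $\Gamma$. By Lemma 5.1 we have $M\cdot B=2$. So $M\cdot\Gamma=2$, the component $\Gamma$ is simple, and $|M|$ maps it onto a line by a purely inseparable map of degree 2. In particular, $\Gamma$ is rational and the map is injective on it.

Since $\Gamma$ is fierce, $b|_\Gamma$ is not a square. The divisor of $\mu$ on the normalization of $\Gamma$ is even, so the divisor of $w$ is not. Thus $W\ne0$. By (4.3) and Lemma 4.2, $W\cdot\Gamma$ is even and at most 2. So $W$ meets $\Gamma$ in two distinct points.

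Now $B-\Gamma$ is connected, by Lemma 4.2(1) and the equality $(B-\Gamma)\cdot\Gamma=2$. It is contracted by $|M|$. So the two points have the same image, a contradiction.

**Sufficiency.** Let $(Y,B)$ satisfy (a), (b) and (c). Put $b=w\mu$ for a general $\mu\in H^0(Y,M)$. By Lemma 5.1(2) and (c), the section $\mu$ has no zeros on the components with $M\cdot\Gamma=0$. On the other components it has only simple zeros, at smooth points of $B_{\rm red}$. We show that, after multiplying $\mu$ by a general constant, (4.2) has no solutions on $B$.

*Points of $W$.* Here $b=0$ and $db\ne0$, so (4.2) fails.

Next, $b$ has a simple zero on every component $\Gamma\not\subset W$. This is clear if $M\cdot\Gamma>0$. If $M\cdot\Gamma=0$, then $\Gamma$ is a $(-1)$-curve with $W\cdot\Gamma=2$. It meets two different components of $W$, since otherwise $B=\Gamma+W_i$ and $M\cdot B=0$. So $\delta_\Gamma\ne0$ in all cases.

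*Points of $(-1)$-curves in $B$.* On such a curve $\delta_\Gamma$ is a nonzero section of a bundle of degree zero. So it vanishes nowhere, and (4.2) fails. The same argument applies to all of $B$ if $B$ is integral and singular with $B^2=1$.

*Other singular points of the scheme $B$.* Suppose $M\cdot B\ge4$. At such a point $P$ the tangent spaces of $B$ and $Y$ agree, and (4.2) reads $db(P)=0$. By Lemma 5.1(3), this is a linear condition of codimension two on $\mu$. These points form a set of dimension at most one, so a general $\mu$ avoids all the conditions.

If $M\cdot B=2$, there are no such points. Indeed, an integral $B$ then has $B^2=1$. If $B$ is not integral, (4.3) shows that a component with $\Gamma^2\ge0$ is simple and has $W\cdot\Gamma=2=(B-\Gamma)\cdot\Gamma$. So it meets $B-\Gamma$ only on $W$.

*Smooth points of $B$ outside $W$.* Here (4.2) can hold only at the finitely many zeros of the sections $\delta_\Gamma$. At these points $b\ne0$, because the zeros of $b|_\Gamma$ outside $W$ are simple. Replace $\mu$ by $\lambda^2\mu$ with $\lambda\in k^*$. This changes neither these points nor the previous steps. Condition (4.2) becomes $\lambda\,db+\sqrt b\,da=0$, which fails for general $\lambda$.

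So the surface $X:\ z^2+az=b$ is smooth. It has $\omega_X\cong\pi^*\mathcal O_Y(K_Y+B)\cong\mathcal O_X$ and $\pi_*\mathcal O_X=\mathcal O_Y\oplus\omega_Y$. Hence it is a K3-surface. The involution $z\mapsto z+a$ has quotient $Y$ and branch divisor $B$. ∎

**Remark 5.2.** Condition (c) cannot be dropped. It fails for a cuspidal anticanonical curve on a del Pezzo surface of degree one.

Finally, we record the sharp form of the bound for irreducible curves in [Og] and [DK1].

**Corollary 5.3.** *The possible arithmetic genera of an irreducible curve $F=X^g$ are exactly $0,\dots,10$ for $p=2$; $0,\dots,4$ for $p=3$; $2$ for $p=5$; and $1$ for $p=11$. No other characteristic occurs.*

*Proof.* By Theorems 1–3, only the case $p=2$, $F^2>0$ remains. Then $\Gamma=\pi(F)$ is fierce, since it has arithmetic genus at most one, and $B$ is a multiple of $\Gamma$. So $F^2=2\Gamma^2\le2K_Y^2\le18$. Conversely, a smooth anticanonical curve on a del Pezzo surface of degree $n$, $1\le n\le9$, satisfies (a), (b) and (c). It gives arithmetic genus $n+1$. ∎

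## References

[AN] V. Alexeev, V. Nikulin, *Del Pezzo and K3 Surfaces*, MSJ Memoirs 15, 2006.

[AS] M. Artebani, A. Sarti, Non-symplectic automorphisms of order 3 on K3 surfaces, *Math. Ann.* 342 (2008), 903–921.

[Ar] M. Artin, Wildly ramified $\mathbb Z/2$ actions in dimension two, *Proc. Amer. Math. Soc.* 52 (1975), 60–64.

[CFHR] F. Catanese, M. Franciosi, K. Hulek, M. Reid, Embeddings of curves and surfaces, *Nagoya Math. J.* 154 (1999), 185–220.

[CD] F. Cossec, I. Dolgachev, *Enriques Surfaces I*, Birkhäuser, 1989.

[DK1] I. Dolgachev, J. Keum, Wild $p$-cyclic actions on K3-surfaces, *J. Algebraic Geom.* 10 (2001), 101–131.

[DK2] I. Dolgachev, J. Keum, Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic, *Ann. of Math.* 169 (2009), 269–313; arXiv:math/0403478.

[DK3] I. Dolgachev, J. Keum, K3 surfaces with a symplectic automorphism of order 11, *J. Eur. Math. Soc.* 11 (2009), 799–818.

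[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[IL] H. Ito, C. Liedtke, Elliptic K3 surfaces with $p^n$-torsion sections, *J. Algebraic Geom.* 22 (2013), 105–139.

[Ke] J. Keum, Orders of automorphisms of K3 surfaces, *Adv. Math.* 303 (2016), 39–87.

[Ma] Y. Matsumoto, $\mu_p$- and $\alpha_p$-actions on K3 surfaces in characteristic $p$, *J. Algebraic Geom.* 32 (2023), 271–322.

[Ni] V. Nikulin, Integral symmetric bilinear forms and some of their applications, *Math. USSR Izv.* 14 (1980), 103–167.

[Og] K. Oguiso, A note on $\mathbb Z/p\mathbb Z$-actions on K3 surfaces in odd characteristic $p$, *Math. Ann.* 286 (1990), 735–752.

[RS] A. Rudakov, I. Shafarevich, Surfaces of type K3 over fields of finite characteristic, *J. Soviet Math.* 22 (1983), 1476–1533.

[SD] B. Saint-Donat, Projective models of K3 surfaces, *Amer. J. Math.* 96 (1974), 602–639.

[Ta] Y. Takeda, Artin–Schreier coverings of algebraic surfaces, *J. Math. Soc. Japan* 41 (1989), 415–435.

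[Tk] S. Taki, Classification of non-symplectic automorphisms of order 3 on K3 surfaces, *Math. Nachr.* 284 (2011), 124–135.

[Tn] H. Tanaka, Minimal models and abundance for positive characteristic log surfaces, *Nagoya Math. J.* 216 (2014), 1–70.

[Zh] D.-Q. Zhang, Quotients of K3 surfaces modulo involutions, *Japan. J. Math.* 24 (1998), 335–366.
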